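\documentclass[aps,pra,amsmath,amssymb,amsfonts,twocolumn]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\wex}{w_{\mathrm{ex}}}
\newcommand{\wmin}{w_{\mathrm{min}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Minimal excess work of quantum annealing in the transverse field Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nonlinear driving reduces the excitations created near a quantum critical point.
We determine how far this reduction can go in the transverse field Ising chain, allowing the uniform field an arbitrary time dependence.
For coupling $J$, final field $B_f$, and long duration $\tau$, we prove that the minimal excess work per spin of the infinite chain is asymptotically $|B_f-J|/(2J\tau)$ when the critical point is crossed, and $\pi/(24J\tau^2)$ when the process ends there.
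The lower bounds hold for fields of any strength.
They are approached by smooth, bounded protocols, in which a pause at the critical point is modulated by a weak pulse obtained from inverse scattering.
Explicit monotonic protocols already achieve both exponents, without logarithmic corrections.
For $N$ spins, we also prove that $N/(2J)$ is the sharp threshold duration for preparing the final ground state.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A quantum annealer that meets a critical point in finite time leaves its ground state.
For linear driving, the resulting excitations follow the Kibble-Zurek mechanism~\cite{Zurek2005,Polkovnikov2005,Dziarmaga2005}.
In the transverse field Ising chain, the excess work per spin then decays with the duration as $\tau^{-1/2}$ if the quantum critical point (QCP) is crossed, and as $\tau^{-1}$ if the process stops there.
Soriani \emph{et al.}~\cite{Soriani2022} showed numerically, for several polynomial protocols, that a pause at the QCP suppresses this behavior in both scenarios.
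They left open which protocol produces the fewest excitations.

Partial answers are known.
Scaling theory predicts that a field approaching the QCP as $|t|^r$ leaves a defect density of order $\tau^{-r/(r+1)}$~\cite{Sen2008,Barankov2008}.
Barankov and Polkovnikov optimized $r$ and obtained $\tau^{-1}\ln\tau$~\cite{Barankov2008}.
Better schedules have since been found by numerical and variational methods~\cite{Caneva2011,Wu2015,Grabarits2024}.
In particular, Wu, Nanduri, and Rabitz observed that the optimized defect density of $N$ spins drops abruptly at a time proportional to $N$~\cite{Wu2015}.
Their conjecture for its limiting position reads $\tau=N/(2J)$ in the units used below.

More is known for digital circuits that alternate $p$ layers of coupling and field, starting from a product state.
Their kink density is at least $1/(2p+2)$~\cite{Mbeng2019,Bravyi2020}, and quantum signal processing was recently used to prove that this value is attained~\cite{Marwaha2026,Kol2026}.
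The same technique prepares finite-chain ground states with $N/2$ layers~\cite{VQCS2026}.
For a critical target, a residual energy $\pi/(12p^2)$ was observed numerically~\cite{Dreyer2021}.
These results count layers, irrespective of how long each layer lasts.
They do not determine the optimum at a given physical time, and at fixed coupling they require infinitely strong field pulses.

In this paper we solve the continuous-time problem to leading order.
We obtain the minimal excess work over all protocols, including its prefactor, in both scenarios of Ref.~\cite{Soriani2022}.
We also establish the threshold of Ref.~\cite{Wu2015} for unrestricted protocols.
Our lower bound is a continuous-time version of the change of boundary conditions introduced by Mbeng, Fazio, and Santoro~\cite{Mbeng2019}.
For the upper bound we share with Refs.~\cite{Marwaha2026,Kol2026} the strategy of choosing the final amplitude first and the controls afterwards.
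The main new step is to realize such an amplitude with a smooth, bounded field that keeps all short-wavelength modes adiabatic, at an arbitrarily small relative cost in time.

Section~\ref{sec:chain} describes the model and states the result.
The lower bounds are derived in Sec.~\ref{sec:lower}.
Section~\ref{sec:tools} introduces the ramps and pulses from which we build the protocols of Sec.~\ref{sec:upper}.
Section~\ref{sec:conclusion} discusses the outcome, and two appendices contain the technical proofs.

\section{\label{sec:chain}Transverse field Ising chain}

We use the conventions of Ref.~\cite{Soriani2022},
\begin{equation}
H(t)=-\frac12\left(J\sum_{j=1}^N\sigma^z_j\sigma^z_{j+1}+B(t)\sum_{j=1}^N\sigma^x_j\right),
\end{equation}
with $J>0$, $N$ even, periodic boundary conditions, and $\hbar=1$.
The chain starts in its even-parity ground state at a field $B_i\ge0$, $B_i\neq J$.
Its energy is measured after a time $\tau$ at a field $B_f\geq0$.
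The QCP is at $B=J$.
\emph{Crossing} means $(B_i-J)(B_f-J)<0$, and \emph{stopping} means $B_f=J$.

The dynamics splits into two-level systems~\cite{Dziarmaga2005} with momenta $k=(2j-1)\pi/N$, $j=1,\dots,N/2$.
In a suitable fixed basis their Hamiltonians are
\begin{equation}\label{eq:hk}
h_k(B)=J\sin k\;Z+(B-J\cos k)\,X .
\end{equation}
Here $X$ and $Z$ are Pauli matrices, and $\ket{\uparrow},\ket{\downarrow}$ will denote the eigenvectors of $Z$.
The eigenvalues of $h_k$ are $\pm\epsilon_k$, with
\begin{equation}
\epsilon_k^2=(B-J)^2\cos^2\frac k2+(B+J)^2\sin^2\frac k2 .
\end{equation}
For $B\geq0$ and $0\le k\le\pi$ this implies
\begin{equation}\label{eq:gap}
\epsilon_k(B)\geq\max\{|B-J|,\;Jk/\pi\}.
\end{equation}
If $p_k$ is the final excitation probability of mode $k$, the excess work per spin is
\begin{equation}\label{eq:wex}
\wex=\frac2N\sum_{k>0}\epsilon_k(B_f)\,p_k .
\end{equation}
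For $N=\infty$, $(2/N)\sum_{k>0}$ is replaced by $\pi^{-1}\int_0^\pi dk$.

A \emph{protocol} is any real integrable function $B(t)$ on $[0,\tau]$.
It may be unbounded, may jump at the end points, and may depend on $N$.
Let $\wmin$ be the infimum of $\wex$ over all protocols, and put
\begin{equation}
\theta=2J\tau/N ,
\end{equation}
so that $\theta=0$ is the infinite chain.

\begin{theorem}\label{thm}
Let $\tau\to\infty$ with $J$, $B_i$, $B_f$, and $\theta$ fixed.
For crossing,
\begin{equation}\label{eq:maincross}
\tau\,\wmin\to
\begin{cases}
\dfrac{|B_f-J|}{2J}, & 0\le\theta<1,\\[2mm]
0, & \theta>1 .
\end{cases}
\end{equation}
For stopping,
\begin{equation}\label{eq:mainstop}
\tau^2\wmin\to
\begin{cases}
\dfrac{\pi}{24J}\left(1+\dfrac{\theta^2}{2}\right), & 0\le\theta<1,\\[2mm]
0, & \theta>1 .
\end{cases}
\end{equation}
Each limit is approached to any prescribed accuracy by infinitely differentiable protocols from $B_i$ to $B_f$.
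For crossing these stay between $B_i$ and $B_f$, and for stopping they leave this interval by at most $O(1/\tau)$.
\end{theorem}

The probability of missing the final ground state is at most $\sum_{k>0}p_k\le N\wex/[2\epsilon_{\pi/N}(B_f)]$.
For $\theta>1$ it can therefore be made to vanish as $N\to\infty$, in both scenarios.

In the proofs we set $J=1$.
The letters $c$, $C$, and $C_r$ denote positive constants that are independent of $k$, $\tau$, and $N$.

\section{\label{sec:lower}Light-cone bound}

The lower bound combines two facts.
The mode $k=0$ cannot be steered, because $h_0(B)$ is always proportional to $X$.
In addition, no protocol can resolve momenta on a scale much finer than $1/\tau$.

Let $U_k$ be the propagator of mode $k$, and let $\Pi_k=[1-h_k(B_i)/\epsilon_k(B_i)]/2$ project onto its initial state.
The final energy of the mode is
\begin{equation}
e(k)=\tr\left[h_k(B_f)\,U_k\Pi_kU_k^{-1}\right].
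\end{equation}
This function is even and $2\pi$-periodic.
For real $k$ it equals $\epsilon_k(2p_k-1)\geq-\epsilon_k$, where in this section $\epsilon_k$ is evaluated at $B_f$.

Since $B_i\ne1$, $\Pi_k$ is analytic and bounded in a strip $|\mathrm{Im}\,k|\le y_0$.
For $k=x+iy$, the anti-Hermitian part of $h_k(B)$ is $i\sinh y\,(\cos x\,Z+\sin x\,X)$, which does not involve $B$.
Gr\"onwall's inequality gives $\|U_k^{\pm1}\|\le e^{\tau\sinh|y|}$ for every protocol.
Shifting the integration contour, we find that the Fourier coefficients of $e(k)$ obey
\begin{equation}
|e_n|\le C\exp(2\tau\sinh y-|n|y),\qquad 0\le y\le y_0 .
\end{equation}
For large $\tau$ we choose $y=\tau^{-1/3}$, so that $2\tau\sinh y\le2\tau y+1$, and define
\begin{equation}\label{eq:L}
L=\left\lceil 2\tau+4\tau^{1/3}\ln\tau\right\rceil .
\end{equation}
Then $|e_n|\le C\tau^{-4}e^{-(|n|-L)y}$ for $|n|\geq L$.

The average of $e(k)$ over $M$ equally spaced points of the circle involves only those $e_n$ for which $M$ divides $n$.
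Every such average with $M\geq L$ is therefore $e_0+O(\tau^{-4})$, uniformly in the protocol.

Let $\langle\cdot\rangle_N$ be the average over the $N$ physical momenta of both signs, so that $\wex=\langle e+\epsilon\rangle_N/2$.
For a given protocol and $N\geq L$ it follows that
\begin{equation}\label{eq:shift}
\wex(N)-\wex(\infty)=\frac{\langle\epsilon\rangle_N-\langle\epsilon\rangle_\infty}{2}+O(\tau^{-4}).
\end{equation}
We may also replace $\langle e\rangle_N$ by the average $\langle e\rangle_L'$ over the momenta $2\pi j/L$, which include $k=0$.
Using $e(k)\geq-\epsilon_k$ at all the other points, we obtain, for $N\geq L$,
\begin{equation}\label{eq:lower}
\wex\geq\frac{e(0)+\epsilon_0}{2L}+\frac{\langle\epsilon\rangle_N-\langle\epsilon\rangle'_L}{2}-C\tau^{-4}.
\end{equation}
If $\theta<1$, the condition $N\geq L$ holds for all large $\tau$.

\subsection{Crossing the critical point}

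Here $h_0(B_i)$ and $h_0(B_f)$ have opposite signs, so $e(0)=\epsilon_0=|B_f-1|$.
The function $\epsilon_k$ is analytic in a strip, and both of its averages in Eq.~\eqref{eq:lower} are exponentially close to $\langle\epsilon\rangle_\infty$.
Hence
\begin{equation}\label{eq:lowercross}
\wex\geq\frac{|B_f-1|}{L}-C\tau^{-4}.
\end{equation}

\subsection{Stopping at the critical point}

Now $e(0)=\epsilon_0=0$ and $\epsilon_k=2|\sin(k/2)|$.
The two averages are geometric sums,
\begin{align}
\langle\epsilon\rangle'_L&=\frac2L\cot\frac{\pi}{2L}=\frac4\pi-\frac{\pi}{3L^2}+O(L^{-4}),\\
\langle\epsilon\rangle_N&=\frac{2}{N}\csc\frac{\pi}{2N}=\frac4\pi+\frac{\pi}{6N^2}+O(N^{-4}).\label{eq:casimir}
\end{align}
Consequently,
\begin{equation}\label{eq:lowerstop}
\wex\geq\frac{\pi}{6L^2}+\frac{\pi}{12N^2}-C\tau^{-4}.
\end{equation}
Since $L/\tau\to2$, Eqs.~\eqref{eq:lowercross} and \eqref{eq:lowerstop} give the lower bounds of Theorem~\ref{thm}.

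\section{\label{sec:tools}Ramps and pulses}

Our protocols consist of a ramp from $B_i$ to the QCP, a weak pulse around the QCP, and, for crossing, a second ramp to $B_f$.
We will repeatedly use that the transition amplitude $\sqrt{p}$ of a sequence of two-level evolutions is at most the sum of the individual transition amplitudes.

\subsection{Adiabatic ramps}

Fix a smooth nonincreasing function $f$ on $(0,1]$ that equals $u^{-2}$ for $u\le1/2$ and vanishes near $u=1$.
Fix also a smooth nondecreasing function $g$ with $g(x)=x$ for $x\le1/2$ and $g(x)=1$ for $x\geq2$.
The ramp of duration $\ell\geq8$ is
\begin{equation}\label{eq:ramp}
B(t)=1+(B_i-1)\,g\!\left(\frac{f(t/\ell)}{\ell}\right),\qquad0<t\le\ell .
\end{equation}
It is monotonic and is constant near both ends.
The exit ramp is its time reverse, with $B_f$ in place of $B_i$.
In the central part one has $|\dot B|\propto|B-1|^{3/2}$, a type of schedule familiar from adiabatic algorithms~\cite{Jansen2007,AnLin2022}.
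What we need is an estimate that is uniform in the momentum.

\begin{lemma}\label{lem:ad}
For either ramp, every $r$, and $0<k\le\pi$,
\begin{equation}\label{eq:rampbound}
\sqrt{p_k}\le C_r(1+k\ell)^{-r},
\end{equation}
with $C_r$ independent of $\ell$.
For large $\tau$, the same bound with $\ell=\tau$ holds for a pulse $B(t)=1+m(t/\tau)/\tau$, where $m$ is a fixed smooth function of compact support.
\end{lemma}

The proof is given in Appendix~\ref{app:ad}.
The lemma already yields the optimal exponents.
For crossing, join two ramps with $\ell=\tau/2$; for stopping, use one with $\ell=\tau$.
Summing Eq.~\eqref{eq:rampbound} over the momenta $k\geq\pi/N$ gives, for every $N$ and $r$,
\begin{equation}\label{eq:monotonic}
\wex\le\frac{C_r}{(1+\tau/N)^{r}}\times
\begin{cases}
\tau^{-1} & \text{(crossing)},\\
\tau^{-2} & \text{(stopping)}.
\end{cases}
\end{equation}
These protocols are monotonic and do not depend on $N$.

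\subsection{Pulses at the critical point}

The prefactors are decided by the modes with $k$ of order $1/\tau$.
We introduce $s=t/\tau$, $q=k\tau$, and $m=\tau(B-1)$.
At fixed $q$ we have $\tau h_k=qZ+mX+O(1/\tau)$, uniformly in $B$.
The propagator is thus within $O(1/\tau)$ of the solution of
\begin{equation}\label{eq:dirac}
i\partial_sW=[qZ+m(s)X]\,W ,\qquad W|_{s=0}=1 .
\end{equation}
This is the Zakharov-Shabat scattering problem~\cite{Zakharov1972}.

We say that a function has \emph{type} $T$ if it is entire and bounded by $Ce^{T|\mathrm{Im}\,q|}$.
We say that it \emph{decays rapidly} if it decays faster than every power along the real axis, and we write $F^*(q)=\overline{F(\bar q)}$.
Let $\mathcal A_T$ be the set of $2\times2$ matrix functions of type $T$ such that, for real $q$,
\begin{equation}
W(q)\in SU(2),\qquad XW(q)X=W(-q).
\end{equation}
Propagators of Eq.~\eqref{eq:dirac} over a time $T$ belong to $\mathcal A_T$.
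The set $\mathcal A_T$ is closed under inversion and transposition, and $\mathcal A_T\mathcal A_{T'}\subset\mathcal A_{T+T'}$.
Appendix~\ref{app:pulse} proves the following approximate converse.

\begin{lemma}\label{lem:pulse}
Let $W\in\mathcal A_T$ have rapidly decaying off-diagonal entries, and let $T'>T$.
There are real functions $m_n\in C^\infty(\mathbb R)$, supported in intervals $[0,T_n]$ with $T_n\le T'$, whose propagators $W_n$ over these intervals have two properties.
First, $\pm W_n(q)\to W(q)$ for all real $q$, for a suitable sequence of signs.
Second,
\begin{equation}\label{eq:tail}
|\bra{\uparrow}W_n(q)\ket{\downarrow}|\le C(1+|q|)^{-2},
\end{equation}
with $C$ independent of $n$.
\end{lemma}

The uniform bound~\eqref{eq:tail} is essential.
Without it, a pulse could act correctly on long wavelengths while exciting many more modes at short wavelengths.

\subsection{Combining ramps and pulses}

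As $\tau\to\infty$ at fixed $q>0$, the initial state tends to the real unit vector $\chi$ with $X\chi=\nu\chi$, where $\nu=\sgn(1-B_i)$.
Let $\chi^\perp$ be the other eigenvector of $X$.
The ground state at the QCP tends to $\ket\downarrow$.
The final \emph{excited} state tends to $\xi$, where $\xi=\chi$ for crossing and $\xi=\ket\uparrow$ for stopping.

Consider the ramp~\eqref{eq:ramp} with $\ell=\eta\tau$, and put $\phi(s)=\int_s^\eta m\,ds'$.
If $W$ solves Eq.~\eqref{eq:dirac}, then $Y=e^{-i\phi(s)X}We^{i\phi(0)X}$ solves
\begin{equation}
i\partial_sY=q\,e^{-i\phi X}Ze^{i\phi X}\,Y,\qquad Y|_{s=0}=1 .
\end{equation}
For each $s>0$, $\phi(s)$ becomes independent of $\tau$ once $\tau$ is large.
The generator has norm $|q|$ and anticommutes with $X$.
By dominated convergence, $Y|_{s=\eta}$ tends to a limit $R_i\in\mathcal A_\eta$.
The factor $e^{i\phi(0)X}$ only changes the phase of $\chi$, so $R_i$ describes the ramp in this limit.

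Because $h_k$ is real and symmetric, reversing a protocol transposes its propagator.
The exit ramp therefore has a limit $R_f\in\mathcal A_\eta$ in the same sense.
For stopping we set $R_f=1$.
Equation~\eqref{eq:rampbound} passes to the limit, and so both $\bra\uparrow R_i\ket\chi$ and $\bra\xi R_f\ket\downarrow$ decay rapidly as $q\to+\infty$.

Short ramps disturb the long-wavelength modes, but the pulse can undo this disturbance at a cost of only $2\eta$ in time.
This leads to the following design rule.

\begin{lemma}\label{lem:design}
Let $\psi(q)$ be a vector function of type $T<1$ that has unit norm for real $q$ and obeys $X\psi(q)=\nu\psi(-q)$.
Suppose that $\mathcal P(q)=|\langle\xi|\psi(q)\rangle|^2$ decays rapidly as $q\to+\infty$.
Then, for $\theta=0$,
\begin{align}
\limsup\,\tau\,\wmin&\le\frac{|B_f-1|}{\pi}\int_0^\infty\mathcal P\,dq ,\label{eq:designcross}\\
\limsup\,\tau^2\wmin&\le\frac1\pi\int_0^\infty q\,\mathcal P\,dq ,\label{eq:designstop}
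\end{align}
for crossing and stopping, respectively.
For $\theta>0$, the same bounds hold with $\pi^{-1}\int dq$ replaced by $\theta$ times the sum over $q_j=(j-\frac12)\pi\theta$, $j\geq1$.
\end{lemma}

\emph{Proof.}
Let $V(q)$ be the unique $SU(2)$ matrix with $V\chi=\psi$.
Its entries are linear combinations of those of $\psi$ and $\psi^*$, so it has type $T$.
The $SU(2)$ matrices $XV(q)X$ and $V(-q)$ agree on $\chi$ and are therefore equal.
Thus $V\in\mathcal A_T$.

Choose $\eta$ with $T+5\eta<1$, and define
\begin{equation}
W=R_f^{-1}\,V\,R_i^{-1}\in\mathcal A_{T+2\eta}.
\end{equation}
As $q\to+\infty$, up to phases and rapidly decaying errors, $R_i^{-1}$ maps $\ket\downarrow$ to $\chi$, $V$ maps $\chi$ to the vector orthogonal to $\xi$, and $R_f^{-1}$ maps that vector to $\ket\downarrow$.
The off-diagonal entries of $W$ thus decay rapidly at $+\infty$, and by symmetry at $-\infty$.

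Apply Lemma~\ref{lem:pulse} with $T'=T+3\eta$.
Run the entrance ramp, then the pulse $B=1+m_n/\tau$, and then, for crossing, the exit ramp.
This takes less than $\tau$, and the remaining time is spent at $B_i$ beforehand.
For fixed $n$ and $q>0$,
\begin{equation}
\lim_{\tau\to\infty}p_{q/\tau}=\mathcal P_n(q)\equiv|\bra\xi R_fW_nR_i\ket\chi|^2 .
\end{equation}
Lemma~\ref{lem:ad} bounds $p_{q/\tau}$ by an $n$-dependent multiple of $(1+q)^{-4}$, uniformly in $\tau$.
For crossing, $\epsilon_{q/\tau}(B_f)$ is bounded and tends to $|B_f-1|$.
For stopping, $\tau\epsilon_{q/\tau}(B_f)$ is at most $q$ and tends to $q$.
Dominated convergence in Eq.~\eqref{eq:wex} now gives the claimed bounds with $\mathcal P_n$ in place of $\mathcal P$.

Finally, $\mathcal P_n\to\mathcal P$ pointwise, and Eq.~\eqref{eq:tail} gives $\mathcal P_n\le C(1+q)^{-4}$ uniformly in $n$.
A second use of dominated convergence completes the proof. \hfill$\square$

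For large $\tau$, the protocols used in this proof have the smoothness and the range stated in Theorem~\ref{thm}.

\section{\label{sec:upper}Protocols that reach the bound}

It remains to choose $\psi$.
We need to treat only $\theta=0$ and $\theta>1$.
Indeed, by Eqs.~\eqref{eq:shift} and \eqref{eq:casimir}, the protocols for $\theta=0$ also give the upper bounds for $0<\theta<1$.

\subsection{\label{sec:uppercross}Crossing the critical point}

Let $\omega$ be a smooth, even probability density supported in $[-T,T]$ with $T<1$, and set
\begin{equation}\label{eq:P}
P(q)=\int\omega(x)\cos(qx)\,dx .
\end{equation}
This function is even, has type $T$, and decays rapidly.
We show that Lemma~\ref{lem:design} applies with $\mathcal P=P^2$.

Write $1-P^2(q)=q^2G(q^2)$.
The function $G$ is entire of order at most $1/2$, and $G(0)>0$ is the variance of $\omega$.
It is nonnegative on the whole real line, because $|P|\le1$ for real $q$ and $P\geq1$ for imaginary $q$.
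Hadamard's theorem gives $G(z)=G(0)\prod_j(1-z/z_j)$.
The nonreal zeros come in conjugate pairs, and the real zeros have even multiplicity.
Keeping one zero from each pair, we define
\begin{equation}
Q(q)=\sqrt{G(0)}\;q\,{\prod_j}'\left(1-q^2/z_j\right).
\end{equation}
Then $Q$ is odd and $P^2+QQ^*=1$.

There are $O(R)$ zeros with $|z_j|\le R^2$, so $Q$ grows at most exponentially.
Moreover, $|Q|\le1$ on the real axis, and $|Q(iy)|^2=P^2(iy)-1\le e^{2T|y|}$.
By the Phragm\'en-Lindel\"of principle, $Q$ has type $T$.
The vector $\psi=P\chi+Q\chi^\perp$ therefore satisfies the hypotheses of Lemma~\ref{lem:design}, with $\mathcal P=P^2$.

For $\theta=0$, Plancherel's theorem gives
\begin{equation}
\frac1\pi\int_0^\infty P^2\,dq=\int\omega^2\,dx .
\end{equation}
The right-hand side tends to $1/2$ as $\omega$ approaches the uniform density on $[-1,1]$ in $L^2$.
This matches the lower bound.
The limiting excitation profile is $p_k=\sin^2(k\tau)/(k\tau)^2$, the continuum counterpart of the optimal digital profile~\cite{Marwaha2026}.

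For $\theta>1$, let $\omega$ consist of two identical, narrow, symmetric bumps centered at $\pm1/\theta$.
Then $P$ contains the factor $\cos(q/\theta)$, which vanishes at every $q_j$.
This completes the proof of Eq.~\eqref{eq:maincross}.

\subsection{Stopping at the critical point}

Let $S$ be an odd function of type $2T$, with $T<1$, that takes values in $[-1,1]$ on the real axis.
We claim that Eq.~\eqref{eq:designstop} and its discrete version hold with
\begin{equation}\label{eq:PS}
\mathcal P=(1-S)/2 .
\end{equation}

Suppose first that $1-S$ decays rapidly at $+\infty$.
Akhiezer's theorem~\cite{Boas1954} states that a nonzero function of type $2T$ that is nonnegative on the real axis equals $uu^*$, where $u$ has type $T$ and has no zeros in the open upper half plane.
Apply it to $(1-S)/2$ and set
\begin{equation}
\psi(q)=u(q)\ket\uparrow+\nu\,u(-q)\ket\downarrow .
\end{equation}
This vector has the required symmetry, and it is normalized because $S$ is odd.
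Lemma~\ref{lem:design} applies.

For general $S$, take any $P$ of the form~\eqref{eq:P} and define
\begin{align}
\Sigma(q)&=\int_0^qP^2\,dq'\Big/\int_0^\infty P^2\,dq',\\
S_\delta(q)&=P^2(\delta q)\,S(q)+[1-P^2(\delta q)]\,\Sigma(q).
\end{align}
The function $S_\delta$ is odd, has type $2T(1+\delta)$, and takes values in $[-1,1]$.
The difference $1-S_\delta$ decays rapidly at $+\infty$, is bounded by $(1-S)+(1-\Sigma)$, and tends to $1-S$ as $\delta\to0$.
The claim follows by dominated convergence.

For $\theta=0$ we use an interpolating function from the Beurling-Selberg theory of extremal functions, studied by Vaaler~\cite{Vaaler1985},
\begin{equation}
\Lambda(x)=\frac{\sin^2\pi x}{\pi^2}\left[\frac2x+\sum_{n\ne0}\frac{\sgn n}{(x-n)^2}\right].
\end{equation}
It is odd and has type $2\pi$.
From $\sum_n(x-n)^{-2}=\pi^2/\sin^2\pi x$ we find, for $x>0$,
\begin{equation}
1-\Lambda(x)=\frac{\sin^2\pi x}{\pi^2}\int_0^\infty e^{-xv}\left(v\coth\frac v2-2\right)dv .
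\end{equation}
The term in parentheses lies between $0$ and $\min\{v,v^2/6\}$.
Hence $0\le\Lambda\le1$ for $x>0$, and $1-\Lambda=O(x^{-3})$.

The even function $D(x)=|x|-x\Lambda(x)$ is thus $O(x^{-2})$ and vanishes at all integers.
Let $\hat D(v)=\int D(x)e^{-2\pi ivx}dx$.
The distributional Fourier transform of $x\Lambda(x)$ is supported in $[-1,1]$.
For $|v|>1$, and by continuity for $|v|=1$, $\hat D$ therefore equals the transform of $|x|$, which is $-1/(2\pi^2v^2)$.
Poisson summation gives
\begin{equation}
0=\sum_nD(n)=\hat D(0)-\sum_{n\neq0}\frac1{2\pi^2n^2}=\hat D(0)-\frac16 .
\end{equation}
Hence $\int_0^\infty x(1-\Lambda)\,dx=1/12$.
With $S(q)=\Lambda(Tq/\pi)$, Eq.~\eqref{eq:PS} yields
\begin{equation}
\frac1\pi\int_0^\infty q\,\mathcal P\,dq=\frac{\pi}{24T^2},
\end{equation}
which matches the lower bound as $T\to1$.

For $\theta>1$ we take
\begin{equation}
S(q)=\sum_{n\in\mathbb Z+1/2}\sgn(n)\,\sinc^2\!\left(\frac{q}{\pi\theta}-n\right),
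\end{equation}
where $\sinc x=\sin(\pi x)/(\pi x)$.
This function is odd and has type $2/\theta<2$.
It obeys $|S|\le1$, because the weights $\sinc^2$ sum to one.
Since $S(q_j)=1$ for all $j\geq1$, the discrete bound vanishes.
This completes the proof of Eq.~\eqref{eq:mainstop} and of Theorem~\ref{thm}.

\section{\label{sec:conclusion}Concluding remarks}

We have determined the smallest excess work that a time-dependent uniform field can leave in the transverse field Ising chain, to leading order in the duration.
Both scenarios are governed by the length $2J\tau$ over which the fastest quasiparticle pairs can build correlations.
Crossing the QCP costs one quasiparticle per such length.
Stopping at the QCP costs the Casimir energy of a critical ring of that circumference with twisted spin boundary conditions.
Neither cost depends on the initial field, and both disappear at this order once $2J\tau$ exceeds the size of the chain by a fixed fraction.

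The result supports the pauses advocated in Ref.~\cite{Soriani2022} and shows how to improve them.
The optimum is approached by ramps that take an arbitrarily small fraction of the time, together with a modulation of order $1/\tau$ around the QCP.
Strong fields and bang-bang sequences give no further gain at leading order.

Some questions remain open.
Monotonic protocols achieve the optimal exponents, Eq.~\eqref{eq:monotonic}, but we have not shown that they achieve the optimal prefactors.
Our upper bound has no explicit rate of convergence, and the window around $\theta=1$ is not covered.
The construction also relies on unitary dynamics, on free fermions, and on knowing the location of the QCP.
It would be interesting to learn whether the twisted Casimir energy sets the minimal cost of annealing to interacting critical points as well.

\appendix

\section{\label{app:ad}Uniform adiabatic estimate}

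We prove Lemma~\ref{lem:ad} using Berry's iteration of adiabatic frames~\cite{Berry1987}.
Write $\epsilon(t)=\epsilon_k(B(t))$.
Suppose that all derivatives of $B$ vanish at the two ends of the time interval, and that for some function $\kappa(t)>0$,
\begin{equation}\label{eq:hyp}
\kappa\le C_0\,\epsilon,\qquad|B^{(j)}|\le C_j\,\epsilon\,\kappa^j\quad(j\geq1).
\end{equation}
We claim that for every integer $r\geq0$,
\begin{equation}\label{eq:super}
\sqrt{p_k}\le C_r'\int\kappa\,(\kappa/\epsilon)^r\,dt ,
\end{equation}
where $C'_r$ depends only on $r$ and the constants $C_j$.

Say that $F$ is \emph{of order} $A$ if $|F^{(j)}|\le\mathrm{const}_j\,A\kappa^j$ for all $j\geq0$.
The two components of $h_k$ are of order $\epsilon$.
By the chain rule and homogeneity, their Euclidean norm is of order $\epsilon$, and the time derivative of their polar angle is of order $\kappa$.
In the instantaneous eigenbasis the Hamiltonian therefore has a diagonal part $u_0Z$, with $u_0=\epsilon$, and a transverse part along a fixed axis, with coefficient $v_0$ of order $\kappa$.

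A rotation about the remaining axis diagonalizes this Hamiltonian.
It produces another one of the same form, and iteration gives
\begin{equation}
u_{j+1}=\sqrt{u_j^2+v_j^2},\quad v_{j+1}=\pm\frac12\frac{d}{dt}\arctan\frac{v_j}{u_j}.
\end{equation}
Suppose that $u_j\geq\epsilon$ is of order $\epsilon$ and that $v_j$ is of order $\kappa(\kappa/\epsilon)^j$.
Then $v_j/u_j$ is of order $(\kappa/\epsilon)^{j+1}$, and so is its arctangent, because $\kappa/\epsilon$ is bounded.
The same two statements therefore hold for $j+1$.
All $v_j$ vanish to infinite order at the ends, where the additional rotations are thus trivial.
In the $r$th frame the transition amplitude is at most $\int|v_r|\,dt$, which proves Eq.~\eqref{eq:super}.

For the ramp we may assume $k\ell\geq1$.
The field is constant for $t\le t_0=\sqrt{\ell/2}$, so we work on $[t_0,\ell]$ and take $\kappa=1/t$.
For $t\le\ell/2$, the argument of $g$ is $x=\ell/t^2\le2$, and $g(x)\geq x/4$.
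For $t\geq\ell/2$, we have $\ell/t^2\le4k$.
Equation~\eqref{eq:gap} and differentiation of Eq.~\eqref{eq:ramp} then give, on all of $[t_0,\ell]$,
\begin{equation}
\epsilon\geq c\left(\frac{\ell}{t^2}+k\right),\qquad|B^{(j)}|\le C_j\frac{\ell}{t^{2+j}} .
\end{equation}
Thus $\kappa/\epsilon\le C/(\ell/t+kt)\le C$, and Eq.~\eqref{eq:hyp} holds.
Equation~\eqref{eq:super} yields, for $r\geq1$,
\begin{equation}
\sqrt{p_k}\le C_r\int_0^\infty\frac{dt}{t}\left(\frac\ell t+kt\right)^{-r}=C_r''\,(k\ell)^{-r/2}.
\end{equation}
Since $r$ is arbitrary, Eq.~\eqref{eq:rampbound} follows.
Time reversal does not change the transition probability, so the exit ramp is covered too.

For the pulse we may assume $k\tau\geq1$, and $B\geq0$ once $\tau$ is large.
We have $\epsilon\geq k/\pi$ and $|B^{(j)}|\le C_j\tau^{-1-j}$.
Equation~\eqref{eq:hyp} holds with $\kappa=1/\tau$, and Eq.~\eqref{eq:super} gives $\sqrt{p_k}\le C_r(k\tau)^{-r}$.

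\section{\label{app:pulse}Construction of the pulse}

We prove Lemma~\ref{lem:pulse}.
Every element of $\mathcal A_T$ has the form
\begin{equation}
W=\begin{pmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{pmatrix},
\end{equation}
with $\alpha(-q)=\alpha^*(q)$ and $\beta(-q)=-\beta^*(q)$.
We modify $W$ twice, and then show that the result is exactly the propagator of a smooth pulse.

Besides the theorems of Akhiezer and of Paley and Wiener~\cite{Boas1954}, we use the Nevanlinna factorization~\cite{deBranges1968}.
For a nonzero function $F$ of finite type, its mean type is $\mt F=\limsup_{y\to\infty}y^{-1}\ln|F(iy)|$, and we set $\mt0=-\infty$.
In the upper half plane, $e^{iq\mt F}F(q)$ is bounded and is the product of a constant phase, a Blaschke product, and the outer function with boundary modulus $|F|$.
The mean type is additive under products, and the mean type of a sum is at most the largest mean type of its terms.
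We write $H^2$ and $H^\infty$ for the Hardy spaces of the upper half plane.

\subsection{Giving $\alpha$ the largest mean type}

For $0<\zeta<1$, choose a real smooth function $b_0$ whose support is exactly $[0,\zeta]$, and put
\begin{equation}
\beta_0(q)=-ie^{-iq\zeta}\int_0^\zeta b_0(x)e^{2iqx}dx .
\end{equation}
Scale $b_0$ so that $|\beta_0|\le\zeta(1+|q|)^{-2}$ on the real axis.
By the Paley-Wiener theorem, $\mt\beta_0=\mt\beta_0^*=\zeta$.

Akhiezer's theorem gives $1-\beta_0\beta_0^*=\alpha_0\alpha_0^*$, where $\alpha_0$ has type $\zeta$ and no zeros in the upper half plane.
Additivity forces $\mt\alpha_0=\zeta$.
Thus $e^{iq\zeta}\alpha_0$ is outer, and it is fixed by its modulus once we require $\alpha_0(0)>0$.
That modulus is even, so $\alpha_0(-q)=\alpha_0^*(q)$.

Let $G_\sigma\in\mathcal A_\zeta$ have first row $(\alpha_0,\sigma\beta_0)$, where $\sigma=\pm1$.
The upper left entry of $G_\sigma WG_{\sigma'}$ is
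\begin{equation}
\alpha_0^2\,\alpha-\sigma'\alpha_0\beta_0^*\,\beta-\sigma\alpha_0\beta_0\,\beta^*-\sigma\sigma'\beta_0\beta_0^*\,\alpha^* .
\end{equation}
Each of the four terms is a linear combination of the four values taken by this expression as the signs vary.
Let $T_0\le T$ be the largest mean type among the entries of $W$.
For some choice of signs, the upper left entry must then have mean type $T_1=T_0+2\zeta$.
No entry has a larger mean type, so the product belongs to $\mathcal A_{T_1}$.

The off-diagonal entries of the product decay rapidly and are bounded by $|\beta|+2(1+|q|)^{-2}$.
Bernstein's inequality gives $\|\partial_qG_\sigma\|\le\zeta$ on the real axis, and $G_\sigma(0)\to1$ as $\zeta\to0$.
The product therefore tends to $W$ locally uniformly on the real axis.
We now fix a small $\zeta$ with $T+2\zeta\le T'$, and denote the first row of the product again by $(\alpha,\beta)$.

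\subsection{Reflecting distant zeros}

The zeros $z$ of $\alpha$ in the upper half plane are symmetric under $z\to-\bar z$ and satisfy the Blaschke condition.
Define
\begin{equation}
\Theta_R(q)=\prod_{|z|>R}\frac{1-q/z}{1-q/\bar z},\qquad\alpha_R=\frac{\alpha}{\Theta_R}.
\end{equation}
On the real axis, $|\Theta_R|=1$, $\Theta_R(-q)=\overline{\Theta_R(q)}$, and $\Theta_R\to1$ locally uniformly as $R\to\infty$.
Replacing $\alpha$ by $\alpha_R$ thus preserves unitarity and the symmetry, and it leaves $\beta$ unchanged.

The function $\ln|\alpha|$ belongs to $L^2(\mathbb R)$, since it decays rapidly and has only finitely many logarithmic singularities.
The outer factor of $\alpha$ can therefore be written as $e^\varphi$, with $\varphi\in H^2$ and $\mathrm{Re}\,\varphi\le0$.
Because $\mt\alpha=T_1$, the function $A=e^{iqT_1}\alpha_R$ is the product of a phase $c_R$, a \emph{finite} Blaschke product tending to $1$ at infinity, and $e^\varphi$.
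From $|e^\varphi-1|\le|\varphi|$ we conclude that $A-c_R\in H^2$.
The symmetry $A(-q)=\overline{A(q)}$ forces $c_R=\pm1$.

On the real axis we also have $e^{2iqT_1}\bar A=e^{iqT_1}\alpha^*\Theta_R$, which belongs to $H^\infty$.
Hence $e^{2iqT_1}(\bar A-c_R)\in H^\infty\cap L^2\subset H^2$.
The frequencies of $A-c_R$ are thus confined to $[0,2T_1]$.
The Paley-Wiener theorem now gives
\begin{subequations}\label{eq:kernels}
\begin{align}
c_R\,\alpha_R&=e^{-iqT_1}\left[1+\int_0^{T_1}a(x)e^{2iqx}dx\right],\\
c_R\,\beta&=-ie^{-iqT_1}\int_0^{T_1}b(x)e^{2iqx}dx .
\end{align}
\end{subequations}
Both kernels are real, by symmetry, and we extend them by zero outside $[0,T_1]$.
We have $a\in L^2$, and $b\in C^\infty(\mathbb R)$ because $\beta$ decays rapidly.

\subsection{Solving for the field}

This step is a finite-interval form of the Gelfand-Levitan-Marchenko method.
Related constructions are used for Dirac systems~\cite{Sakhnovich2006} and for pulse design in magnetic resonance~\cite{Epstein2004}.
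We give the argument in full.

Let $\delta$ be the Dirac distribution and let $*$ denote convolution.
The Volterra kernel $\delta+a$ has a convolution inverse $\delta+\gamma$, with $\gamma$ locally integrable and supported in $[0,\infty)$.
Set $\rho=b+\gamma*b$.
This function is real and smooth on $\mathbb R$, and it vanishes for $x\le0$.

For $s\geq0$, define the operator $(Kv)(x)=\int_0^s\rho(x-y)v(y)\,dy$ on $L^2[0,s]$, and consider the system
\begin{equation}\label{eq:glm}
b_s=\rho+Ka_s,\qquad a_s=-K^{\mathsf T}b_s .
\end{equation}
It reduces to $(1+KK^{\mathsf T})b_s=\rho$, so it has a unique solution, with $\|b_s\|\le\|\rho\|$ in $L^2[0,s]$.
After rescaling $[0,s]$ to $[0,1]$, all kernels are smooth functions of $s$.
The solution is therefore smooth in $(s,x)$, and it obeys $a_s(s)=0$.
We define the pulse by
\begin{equation}
m(s)=b_s(s).
\end{equation}
Since $\rho$ vanishes to infinite order at $0$, so does $m$.

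Let a dot denote $\partial_s$, and write $\tilde v(x)=v(s-x)$.
Differentiating Eq.~\eqref{eq:glm} gives
\begin{equation}
\dot b_s=K\dot a_s,\qquad\dot a_s+K^{\mathsf T}\dot b_s=-m\tilde\rho .
\end{equation}
Reflection interchanges $K$ and $K^{\mathsf T}$, so Eq.~\eqref{eq:glm} also gives $\tilde b_s=\tilde\rho+K^{\mathsf T}\tilde a_s$ and $\tilde a_s=-K\tilde b_s$.
By uniqueness,
\begin{equation}\label{eq:flow}
\dot a_s=-m\,\tilde b_s,\qquad\dot b_s=m\,\tilde a_s .
\end{equation}
Define $\alpha_s$ and $\beta_s$ by the right-hand sides of Eqs.~\eqref{eq:kernels}, with $(s,a_s,b_s)$ in place of $(T_1,a,b)$.
Equation~\eqref{eq:flow}, together with $a_s(s)=0$ and $b_s(s)=m$, yields
\begin{equation}
i\dot\alpha_s=q\alpha_s-m\beta_s^*,\qquad i\dot\beta_s=q\beta_s+m\alpha_s^* ,
\end{equation}
with initial values $1$ and $0$.
This is Eq.~\eqref{eq:dirac}.

It remains to identify the solution at $s=T_1$.
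Put $\check v(x)=v(-x)$.
The identity $|\alpha_R|^2+|\beta|^2=1$ reads
\begin{equation}
(\delta+a)*(\delta+\check a)+b*\check b=\delta .
\end{equation}
Convolving with $\delta+\gamma$ gives $\check a+\rho*\check b=\gamma$.
The right-hand side vanishes at negative arguments, so
\begin{equation}
a(x)=-\int\rho(y-x)\,b(y)\,dy\qquad(x>0).
\end{equation}
By the definition of $\rho$, we also have $b=\rho+\rho*a$.
Thus $(a,b)$ solves Eq.~\eqref{eq:glm} for every $s\geq T_1$.
It follows that $m(s)=b(s)=0$ for $s\geq T_1$.
Hence $m$, extended by zero to $s<0$, is smooth on $\mathbb R$ and supported in $[0,T_1]$.
Its propagator has first row $c_R(\alpha_R,\beta)$.

Finally, let $\zeta\to0$ along a sequence, and let $R\to\infty$ fast enough along that sequence.
The resulting propagators converge to $W$ up to the signs $c_R$.
Their off-diagonal entries obey the bound from the first step, which depends on neither $\zeta$ nor $R$.
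This proves Lemma~\ref{lem:pulse}.

\end{document}
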